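# Constrained shuffles by finite automata: a short proof of the Amarilli–Paperman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amarilli and Paperman proved that, for a fixed district group monomial $K$, one can decide in NL whether given strings have an interleaving in $K$. We give a one-page proof of a stronger statement: when the strings are written one after another with separators, the yes-instances form a regular language. The only tool is Higman's lemma. A separate short argument proves their classification theorem for semiautomata and closes the gap it left between the classes **DO** and **DS**.

## 1. Introduction

Fix a finite alphabet $A$ and a language $K\subseteq A^*$. The *constrained shuffle problem* $\mathrm{CSh}[K]$ asks whether given strings $w_1,\dots,w_n\in A^*$ have an interleaving in $K$. The number of strings is unbounded.

A *group language over* $B\subseteq A$ is a language $\mu^{-1}(P)$, where $\mu:B^*\to G$ is a morphism to a finite group and $P\subseteq G$. A *district group monomial* is a product
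$$K_0a_1K_1\cdots a_mK_m,$$
where each $a_i$ is a letter and each $K_i$ is a group language over its own subalphabet of $A$.

### Previous results

The main technical theorem of Amarilli and Paperman is the following.

> **Theorem** ([2, Theorem 6.2]). If $K$ is a district group monomial, then $\mathrm{CSh}[K]$ is in NL.

Their proof is the only one I know of. It separates rare letters from frequent ones and combines three ingredients:

- an antichain lemma, proved using relational morphisms and the regularity of commutative closures of group languages;
- an insertion lemma, proved using Ramsey's theorem;
- an NL algorithm for instances of bounded width.

This settles group languages. The argument is then reworked for products, because a logspace machine cannot remember where it has cut each string.

From this theorem they derive the upper bound in their classification of a multi-letter version of the problem [2, Theorem 6.1]. That version is in NL for semiautomata with transition monoid in **DO**, and NP-complete outside the larger class **DS**. They leave the cases in between open. The definitions we need are recalled in Section 4.

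### What is new

Let $\#\notin A$ and $A_\#=A\cup\{\#\}$. Every word $x\in A_\#^*$ is uniquely of the form $w_1\#\cdots\#w_n$ with $w_i\in A^*$. We call the $w_i$ the *strings* of $x$; they may be empty.

A *schedule* of $x$ is an order in which to read the positions of $x$ other than the separators, such that each string is read from left to right. The words spelled by schedules are exactly the interleavings of the strings. Put
$$\mathrm{Yes}(K)=\{x\in A_\#^* : \text{some schedule of }x\text{ spells a word of }K\}.$$

**Theorem 1.** *If $K$ is a district group monomial, then $\mathrm{Yes}(K)$ is regular. In particular, $\mathrm{CSh}[K]$ is in deterministic logspace, and hence in NL.*

The logspace bound also holds if the input is presented as a disjoint union of labelled paths, as [2] allows. One follows each path from its source and feeds the labels to the automaton, with $\#$ between paths.

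The proof rests on two observations. For a group language, a yes-instance remains one when we insert any word of group value $1$, *even a word containing separators*. For a product, the automata of the factors can run side by side in one pass, so the cuts need not be remembered.

**Section 2 is the complete proof of Theorem 1.** The remaining sections are supplements. Section 3 shows that the automaton is computable. Section 4 proves the following strengthening of [2, Theorem 6.1].

**Theorem 2.** *The multi-letter constrained shuffle problem for a fixed semiautomaton is in deterministic logspace if its transition monoid is in* **DS**, *and is NP-complete otherwise.*

No result of [2] is assumed. We make no claim about topological sorts of general DAGs, or about the dichotomy conjectured in [2] for individual languages.

### Credit for the tools

Proving regularity through well-quasi-orders goes back to Higman [7] and to Ehrenfeucht, Haussler and Rozenberg [5]. It is known that inserting words of value $1$ in a finite group defines a well-quasi-order; see [3] and [8, Section 4.1]. We reprove this in Step 2 below. Cano, Guaiana and Pin [4] used related insertion arguments for closures of group languages under commutation. The new step is to apply this order to the whole encoded instance.

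## 2. Proof of Theorem 1

We recall Higman's lemma [7], with Nash-Williams's proof [9] for completeness. Subsequences need not be contiguous.

**Higman's lemma.** *Every set $S$ of words over a finite alphabet has a finite subset $F$ such that each word of $S$ has a subsequence in $F$.*

*Proof.* Otherwise there is a *bad* sequence: an infinite sequence of words in which no term is a subsequence of a later term. Build a bad sequence $w_1,w_2,\dots$ by choosing each $w_i$ as short as possible, subject to $w_1,\dots,w_i$ beginning some bad sequence. No $w_i$ is empty, so infinitely many begin with the same letter $c$, say $w_{i_j}=cv_j$ for $i_1<i_2<\cdots$. Then $w_1,\dots,w_{i_1-1},v_1,v_2,\dots$ is bad, contradicting the choice of $w_{i_1}$. ∎

**Lemma 3.** *If $K$ is a group language over $B\subseteq A$, then $\mathrm{Yes}(K)$ is regular.*

*Proof.* Write $K=\mu^{-1}(P)$ with $\mu:B^*\to G$. Yes-instances use only letters of $B_\#=B\cup\{\#\}$, so we work over this alphabet. Extend $\mu$ by $\mu(\#)=1$, and let $E=\{z\in B_\#^*:\mu(z)=1\}$. For a word $x=c_1\cdots c_n$ with $c_i\in B_\#$, define the regular language
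$${\uparrow}x=E\,c_1E\,c_2\cdots E\,c_nE .$$

*Step 1: if $x\in\mathrm{Yes}(K)$, then ${\uparrow}x\subseteq\mathrm{Yes}(K)$.*

It suffices to show that $uv\in\mathrm{Yes}(K)$ and $z\in E$ imply $uzv\in\mathrm{Yes}(K)$. Let $u'$ be the last string of $u$ and $v'$ the first string of $v$. Passing from $uv$ to $uzv$ replaces the string $u'v'$ by the strings of $u'zv'$ and leaves the other strings unchanged.

Take a schedule of $uv$ that spells a word of $K$. Pause it at a moment when all of $u'$ and none of $v'$ has been read. Read $z$ from left to right, skipping separators, and then resume. The new order reads $u'zv'$ from left to right, so it is a schedule of $uzv$, wherever the separators of $z$ lie. The spelled word has gained one contiguous factor of value $1$, so it is still in $K$.

*Step 2: finitely many sets ${\uparrow}x$ with $x\in\mathrm{Yes}(K)$ cover $\mathrm{Yes}(K)$.*

For $x=c_1\cdots c_n$, put $g_0=1$ and $g_i=\mu(c_1\cdots c_i)$, and let
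$$\hat x=(c_1,g_1)\cdots(c_n,g_n)\in(B_\#\times G)^*.$$
Suppose that $\hat x$ is a subsequence of $\hat y$ and that $\mu(x)=\mu(y)$. Then $y=z_0c_1z_1\cdots c_nz_n$, where the prefix ending at the displayed $c_i$ has value $g_i$. Hence
$$g_{i-1}\,\mu(z_{i-1})\,\mu(c_i)=g_i=g_{i-1}\,\mu(c_i)\quad(1\le i\le n),\qquad g_n\,\mu(z_n)=g_n .$$
Cancelling in $G$ shows that every $z_i$ is in $E$. Thus $y\in{\uparrow}x$.

For each $g\in G$, apply Higman's lemma to $\{\hat x : x\in\mathrm{Yes}(K),\ \mu(x)=g\}$. We obtain a finite set $F\subseteq\mathrm{Yes}(K)$ such that every $y\in\mathrm{Yes}(K)$ lies in ${\uparrow}x$ for some $x\in F$.

The two steps give $\mathrm{Yes}(K)=\bigcup_{x\in F}{\uparrow}x$, which is regular. ∎

**Lemma 4.** *If $\mathrm{Yes}(K)$ and $\mathrm{Yes}(L)$ are regular, then so is $\mathrm{Yes}(KL)$.*

*Proof.* We have $w_1\#\cdots\#w_n\in\mathrm{Yes}(KL)$ if and only if there are factorizations $w_i=u_iv_i$ with
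$$u_1\#\cdots\#u_n\in\mathrm{Yes}(K)\quad\text{and}\quad v_1\#\cdots\#v_n\in\mathrm{Yes}(L).$$
Indeed, cutting a schedule in two cuts every string into a prefix and a suffix. Conversely, a schedule of the prefixes can be followed by a schedule of the suffixes.

A nondeterministic finite automaton checks this condition by simulating automata for $\mathrm{Yes}(K)$ and $\mathrm{Yes}(L)$. It feeds a guessed prefix of each string to the first and the rest of that string to the second. It feeds every $\#$ to both, and accepts if both accept. ∎

**Proof of Theorem 1.** Let $K=K_0a_1K_1\cdots a_mK_m$. Each $\mathrm{Yes}(K_i)$ is regular by Lemma 3, and $\mathrm{Yes}(\{a_i\})=\#^*a_i\#^*$ is regular. Apply Lemma 4 repeatedly. ∎

## 3. The automaton is computable

Since $K$ is fixed, Theorem 1 only needs the automaton to exist. It can nevertheless be computed from the given groups and morphisms, although we give no bound on its size.

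Lemma 4 is constructive, so consider Lemma 3. For $\ell=0,1,2,\dots$, compute the union $X$ of the sets ${\uparrow}x$ over all yes-instances $x$ of length at most $\ell$. Always $X\subseteq\mathrm{Yes}(K)$, with equality for large $\ell$. It remains to recognize equality. It holds if and only if:

1. $K\subseteq X$;
2. whenever $u,v\in B^*$, $w$ is an interleaving of $u$ and $v$, $t\in(\#B^*)^*$ and $wt\in X$, we have $u\#vt\in X$.

Indeed, $\mathrm{Yes}(K)$ has both properties. Conversely, they imply $\mathrm{Yes}(K)\subseteq X$ by induction on the number of strings: merge the first two strings as a successful schedule does.

Condition 1 is an inclusion of regular languages. For condition 2, take a morphism $\eta$ to a finite monoid that recognizes $X$. The condition depends only on $\eta(t)$ and the triple $(\eta(u),\eta(v),\eta(w))$. The possible values of $\eta(t)$ are computable. The possible triples form the finite monoid generated by $(\eta(b),1,\eta(b))$ and $(1,\eta(b),\eta(b))$ for $b\in B$. So both conditions are decidable.

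## 4. The full dichotomy for semiautomata

A *semiautomaton* is a complete deterministic finite automaton without designated initial or final states. Its *transition monoid* $M$ consists of the maps on states induced by words.

In the *multi-letter* problem, each symbol of an input string is itself a word, which must be read without interruption. The input also lists pairs $(i_j,F_j)$, each consisting of a state and a set of states. The question is whether some interleaving sends every $i_j$ into $F_j$.

Fix $\omega\ge1$ such that $s^\omega$ is idempotent for all $s\in M$. The monoid $M$ is in **DS** if
$$\big((st)^\omega(ts)^\omega(st)^\omega\big)^\omega=(st)^\omega\qquad\text{for all }s,t\in M. \tag{DS}$$
The subclass **DO** is defined by the same identity without the outer exponent.

Call $s$ a *divisor* of $t$ if $t\in MsM$. This relation is transitive. We use the following fact, valid in every finite monoid.

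> (∗) If $e$ is idempotent and $s\in eMe$ is a divisor of $e$, then $s$ is invertible in the monoid $eMe$. Every invertible element $s$ of $eMe$ satisfies $s^\omega=e$.

Indeed, $e=psq$ gives $e=(epe)s(eqe)$. In a finite monoid, divisors of the identity are invertible, and the only invertible idempotent is the identity.

### 4.1 An exchange lemma

The next lemma is a standard property of **DS** (see [1, Chapter 8]). We include its proof.

**Lemma 5.** *Let $M$ be in* **DS**, *let $e\in M$ be idempotent, and let $s$ be a product of divisors of $e$. Then $(es)^\omega e=e$.*

*Proof.* First, if $t$ is a divisor of an idempotent $f$, then $f\in ftM$. To see this, write $f=ptq$ and apply (DS) to the pair $(fp,\,tqf)$. This gives $f=(f(tqfp)^\omega f)^\omega$.

Now let $r,t$ be divisors of $e$, with $e=prq$. The element $f=qepr$ is idempotent, and $e=prfq$, so $e$ and $f$ have the same divisors. Therefore $f\in ftM\subseteq MrtM$, and $rt$ is a divisor of $e$.

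The divisors of $e$ are thus closed under products. In particular $ese$ is one, and (∗) gives $(es)^\omega e=(ese)^\omega=e$. ∎

**Lemma 6.** *Let $\mu:A^*\to M$ be a morphism with $M$ in* **DS**. *There is an $N$ with the following property. Let $x_1,\dots,x_N,y_1,\dots,y_N$ be words such that every letter of $y_i$ occurs in $x_i$. Then we can replace $x_i$ by $y_i$ for exactly $\omega$ indices $i$ without changing $\mu(x_1\cdots x_N)$.*

*Proof.* Colour each pair $1\le i<j\le N+1$ by
$$\big(\mu(x_ix_{i+1}\cdots x_{j-1}),\ \mu(y_ix_{i+1}\cdots x_{j-1})\big).$$
If $N$ is large enough in terms of $|M|$ and $\omega$, Ramsey's theorem gives $2\omega+2$ indices whose pairs all have the same colour $(e,s)$. Any three of these indices show that $e^2=e$. By the hypothesis on letters, $s$ is a product of divisors of $e$.

The indices delimit $2\omega+1$ consecutive segments, each of value $e$. In each even-numbered segment, replace its first word $x_i$ by $y_i$. The product of the segments becomes $(es)^\omega e$, which is still $e$ by Lemma 5. ∎

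### 4.2 The upper bound

**Proposition 7.** *If $K=\mu^{-1}(P)$ for a morphism $\mu:A^*\to M$ with $M$ in* **DS**, *then $\mathrm{Yes}(K)$ is regular.*

*Proof.* Take $N$ from Lemma 6 and put $k=2N$. Call a schedule *successful* if it spells a word of $K$.

*Step 1: each string needs fewer than $k$ blocks.*

A *block* of a schedule is a maximal run of positions from the same string. Take a successful schedule with as few blocks as possible. Suppose that some string has at least $2N$ blocks, and let $b_1,\dots,b_{2N}$ be the first ones. The schedule then contains a segment $x_1\cdots x_N$ with
$$x_i=b_{2i-1}\,u_i\,b_{2i}\,v_i,$$
where $u_i$ and $v_i$ consist of whole blocks of other strings. Replacing $x_i$ by $y_i=b_{2i-1}b_{2i}u_iv_i$ keeps the schedule valid, splits no block, and merges at least two. Lemma 6 now gives a successful schedule with fewer blocks, a contradiction.

Define the *type* of a string $w$ to be the set
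$$\{(\mu(u_1),\dots,\mu(u_k)) : w=u_1\cdots u_k,\ u_i\in A^*\}\subseteq M^k .$$
There are finitely many types. The strings of a given type form a regular language, namely a Boolean combination of the languages $\mu^{-1}(s_1)\cdots\mu^{-1}(s_k)$.

In a yes-instance, any string can be replaced by another of the same type. Take a successful schedule as above, and pad that string to $k$ blocks by placing empty blocks at the end of the schedule. Then substitute factors of the new string that have the same values.

Hence membership in $\mathrm{Yes}(K)$ depends only on the vector $(n_\tau)$ that counts the strings of each type $\tau$. Let $C$ be the set of vectors of yes-instances.

*Step 2: large counts can be increased by $\omega$.*

Fix a representative string of each type, and let $h$ be $N$ times the greatest length of a representative. We claim that if a vector of $C$ has $n_\tau\ge h$, then adding $\omega$ to $n_\tau$ gives a vector of $C$.

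We may assume that all strings of type $\tau$ are copies of its representative $a_1\cdots a_r$. Take a successful schedule. Put $d_0=0$. For $1\le j\le r$, let $d_j$ be the first time at which $jN$ of the copies have had their $j$-th letter read. At time $d_{j-1}$, at most $(j-1)N$ copies have had their $j$-th letter read. So $d_{j-1}<d_j$, and the interval $(d_{j-1},d_j]$ contains at least $N$ occurrences of $a_j$.

Cut this interval into $N$ words $x_i$ that each contain $a_j$, and put $y_i=x_ia_j$. Lemma 6 inserts exactly $\omega$ new letters $a_j$ into the interval without changing its value. Do this for every $j$. The new letters spell $a_1^\omega\cdots a_r^\omega$, which is an interleaving of $\omega$ new copies of the representative. This proves the claim.

*Step 3: finite counters suffice.*

Divide all count vectors into finitely many classes, according to the values of $\min(n_\tau,h)$ and $n_\tau\bmod\omega$ for every $\tau$. By Step 2, within each class $C$ is upward closed in the coordinatewise order. Within each class it has finitely many minimal elements, by Dickson's lemma (Higman's lemma for words of the form $c_1^{n_1}\cdots c_d^{n_d}$).

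Membership in $C$ is therefore determined by the residues of the $n_\tau$ modulo $\omega$ and by comparisons of the $n_\tau$ with finitely many constants. A finite automaton can compute the type of each string and maintain this information. ∎

The upper bound in Theorem 2 follows. In logspace, replace each multi-letter symbol by the element of $M$ that it induces. The pairs $(i_j,F_j)$ select one of the finitely many subsets $P\subseteq M$. Run the corresponding automaton from Proposition 7, taking for $\mu$ the evaluation morphism $M^*\to M$.

### 4.3 The lower bound

This half of Theorem 2 is due to Amarilli and Paperman. We use their reduction [2, Section 3], which builds on Warmuth and Haussler [10], and prove the required algebraic fact directly.

Suppose that $s,t$ violate (DS). Put
$$e=(st)^\omega,\qquad p=es,\qquad q=t(st)^{2\omega-1}.$$
Then $pq=e$, $qp=(ts)^\omega$, $ep=p$ and $qe=q$.

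At least one of $pp$ and $qq$ is not a divisor of $e$. Otherwise, since $pp=(ppq)p$ and $qq=q(pqq)$, both $ppq$ and $pqq$ would be divisors of $e$ lying in $eMe$. By (∗) they would be invertible there, and so would their product
$$(pqq)(ppq)=e(ts)^\omega e .$$
Its $\omega$-th power would then be $e$, contrary to the choice of $s,t$.

Define a morphism $\theta:\{a,b\}^*\to M$ by $\theta(a)=p$ and $\theta(b)=q$. For a nonempty word $w$ with equally many $a$'s and $b$'s, we have
$$\theta(w)=e\iff w\in(ab)^*. \tag{1}$$
The implication from right to left is clear. If $\theta(w)=e$, then $\theta(ab\,w\,ab)=e$, so $ab\,w\,ab$ avoids $aa$ or avoids $bb$. Within $w$, therefore, either every $a$ is immediately followed by a $b$, or every $b$ is immediately preceded by an $a$. Since the counts are equal, $w\in(ab)^*$.

We reduce from 3-PARTITION, which is NP-complete even with numbers in unary [6]. The input consists of integers $n_1,\dots,n_{3m}$ with sum $mD$ and $D/4<n_i<D/2$. The question is whether they can be split into $m$ groups of sum $D$. Form the strings
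$$a^{n_1}b^{n_1},\ \dots,\ a^{n_{3m}}b^{n_{3m}},\qquad c=(b^Da^{D+1}b)^m .$$

To turn $c$ into a word of $(ab)^*$ by insertions, we must insert an $a$ at the start, an $a$ between any two adjacent $b$'s, and a $b$ between any two adjacent $a$'s. These insertions suffice. They spell $(a^Db^D)^m$ and use all $2mD$ letters of the other strings. So an interleaving in $(ab)^*$ exists exactly when the strings $a^{n_i}b^{n_i}$ can be interleaved to give $(a^Db^D)^m$.

A partition gives such an interleaving, with one group for each round $a^Db^D$. Conversely, every nonempty proper prefix of $a^{n_i}b^{n_i}$ has more $a$'s than $b$'s. After each round, every string must therefore be untouched or finished, so the rounds define a partition.

Finally, replace $a$ and $b$ by multi-letter symbols inducing $p$ and $q$. Use the pairs $(i,\{e(i)\})$ for all states $i$, which require the interleaving to induce $e$. Every interleaving has equally many $a$'s and $b$'s, so (1) shows that the reduction is correct. Membership in NP follows by guessing the schedule. This completes the proof of Theorem 2. ∎

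## References

1. J. Almeida. *Finite Semigroups and Universal Algebra.* World Scientific, 1994.
2. A. Amarilli and C. Paperman. Topological sorting with regular constraints. *ICALP 2018*, LIPIcs, article 115. Theorem numbers refer to the full version, arXiv:1707.04310.
3. W. Bucher, A. Ehrenfeucht and D. Haussler. On total regulators generated by derivation relations. *Theoretical Computer Science* 40 (1985).
4. A. Cano, G. Guaiana and J.-É. Pin. Regular languages and partial commutations. *Information and Computation* 230 (2013).
5. A. Ehrenfeucht, D. Haussler and G. Rozenberg. On regularity of context-free languages. *Theoretical Computer Science* 27 (1983).
6. M. R. Garey and D. S. Johnson. *Computers and Intractability.* Freeman, 1979. Problem SP15.
7. G. Higman. Ordering by divisibility in abstract algebras. *Proceedings of the London Mathematical Society* (3) 2 (1952).
8. M. Lohrey, B. Steinberg and G. Zetzsche. Rational subsets and submonoids of wreath products. *Information and Computation* 243 (2015). arXiv:1302.2455.
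9. C. St. J. A. Nash-Williams. On well-quasi-ordering finite trees. *Proceedings of the Cambridge Philosophical Society* 59 (1963).
10. M. K. Warmuth and D. Haussler. On the complexity of iterated shuffle. *Journal of Computer and System Sciences* 28 (1984).
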